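# Reverse Water-Filling for General Sets and Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rate-distortion function, under squared error, of an arbitrary random vector of finite variance, including vectors supported on manifolds and fractal sets. We derive a lower bound that performs reverse water-filling on the posterior covariance of the source in Gaussian noise. The bound needs no reference measure and no regularity condition, and it does not involve the ambient dimension. It is never smaller than the classical Shannon lower bound, and it is exact for every Gaussian source. We then estimate the loss of the Gaussian test channel from above and from below, at every resolution and with absolute constants. This loss vanishes at high resolution if and only if the source is asymptotically flat, meaning that its distribution, magnified around a random point, approaches Lebesgue measure on a subspace. For all such sources the new bound is asymptotically tight, and the coordinates can be encoded separately at no asymptotic cost in sum rate. Finally, the lower bound of Riegler, Koliander, and Bölcskei can be asymptotically tight only for these sources. In noninteger dimension it has a positive gap that is uniform over sources and reference measures.

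## I. Introduction and Mathematical Setup

The subject of this paper is the rate-distortion (R-D) function of sources that need not have a density or a probability mass function. Such sources arise whenever data have fewer degrees of freedom than coordinates. Sparse vectors, low-rank matrices, image manifolds, and self-similar distributions are typical cases.

By a *source* we mean a random vector $X$ in $\mathbb R^d$ of finite variance $V=\mathrm E\|X-\mathrm EX\|^2$. Its R-D function is
$$R(D)=\inf_{Y:\ \mathrm E\|X-Y\|^2\le D} I(X;Y),\qquad D>0,$$
where $Y$ takes values in $\mathbb R^d$. This is the smallest rate at which i.i.d. copies of $X$ can be described with mean squared error $D$ [3]. The function $R$ is finite, convex, and nonincreasing. It is therefore determined by the Lagrangian
$$F(\gamma)=\inf_Y\Big(I(X;Y)+\frac\gamma2\,\mathrm E\|X-Y\|^2\Big),\qquad\text{through}\qquad R(D)=\sup_{\gamma>0}\Big(F(\gamma)-\frac{\gamma D}2\Big).\tag{1}$$

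Two explicit results are classical. For Gaussian sources, $R(D)$ is given by reverse water-filling on the covariance matrix [3]. For sources of finite differential entropy $h(X)$, the Shannon lower bound $h(X)-\frac d2\log(2\pi eD/d)$ is tight as $D\to0$ [4], [5].

For singular sources, the leading logarithmic term of $R(D)$ was studied in [6], and the uniform distribution on a sphere was solved in [7]. Versions of the Shannon lower bound relative to a reference measure appear in [8], [9]. The asymptotics of fixed-rate quantization on rectifiable sets were found in [10].

Riegler, Koliander, and Bölcskei [1], [2] made the reference-measure bound explicit. Let $\mu_X\ll\mu$ with finite generalized entropy $h_\mu(X)=-\mathrm E\log\frac{\mathrm d\mu_X}{\mathrm d\mu}(X)$. Suppose that
$$\mu(\mathcal B(y,r))\le cr^m\quad\text{for all }y\in\mathbb R^d\text{ and }r<r_0,$$
where $m>0$ and either $r_0=\infty$ or $\mu$ is finite. We then call $\mu$ a *subregular reference measure of dimension $m$*. For $r_0=\infty$, the lower bound of [1, Theorem 1] is
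$$R_{\mathrm L}(D)=h_\mu(X)+\frac m2\log\frac{m}{2eD}-\log\big(c\,\Gamma(m/2+1)\big).\tag{2}$$
For $r_0<\infty$, their bound is at most (2).

Using (2) requires a reference measure, a single dimension, and a worst-case constant. This raises two questions. Is there an explicit bound that applies to every source and finds the relevant geometry by itself? And for which sources does the classical high-resolution picture, in which additive Gaussian noise is an optimal test channel, remain valid?

*Contributions.* We answer both questions for squared error.

- Theorem 1 gives a lower bound $R_{\mathrm W}(D)$ for every source. It contains both the classical Shannon lower bound and Gaussian reverse water-filling.
- Theorem 2 controls the loss of the Gaussian test channel from both sides, at every resolution. It also bounds the error of the new lower bound. The ambient dimension does not appear.
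- Theorem 3 shows that this loss vanishes at high resolution exactly for the asymptotically flat sources, and that $R_{\mathrm W}$ is then asymptotically tight. Corollary 2 deduces the high-resolution sum rate for distributed encoding of these sources.
- Theorem 4 shows that (2) can be asymptotically tight only for asymptotically flat sources, and never for noninteger $m$.

The comparison of an arbitrary test channel with an independent Gaussian observation goes back to the rate-loss arguments of Zamir and Feder [11] and Zamir [12]. We also use the I-MMSE formula [13] and the evolution equation for the posterior covariance [14], [15]. The latter underlies Eldan's stochastic localization [16], which has been used to prove entropy inequalities and to decompose measures [17], [18]. Our blow-up arguments follow the method of tangent measures of Marstrand and Preiss [19], [20]. The main new step combines the two evolution equations with the matrix inequality between posterior covariances with and without the reproduction. Proofs are given in the appendices.

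*Notation.* The distribution of $X$ is $\mu_X$, the norm is Euclidean, and $\mathcal B(y,r)$ is the open ball. Logarithms are natural, and $a_+=\max(a,0)$. Scalar functions act on symmetric matrices through their eigenvalues, and $\preceq$ is the positive semidefinite order. The vector $N$ is standard Gaussian in $\mathbb R^d$ and independent of $(X,Y)$. Radon measures carry the topology of vague convergence, for which we fix a metric.

## II. The Flatness Condition

A measure on $\mathbb R^d$ is *flat* if it is Lebesgue measure on a linear subspace, normalized so that $\mathcal B(0,1)$ has mass one. The subspace $\{0\}$ is allowed and gives the Dirac measure. The flat measures form a compact set $\mathcal F$. For $x\in\operatorname{supp}\mu_X$ and $r>0$, define the blow-up
$$\mu^{x,r}(\mathcal E)=\frac{\mu_X(x+r\mathcal E)}{\mu_X(\mathcal B(x,r))}.$$

**Definition 1.** A source $X$ is *asymptotically flat* if $\operatorname{dist}(\mu^{X,r},\mathcal F)\to0$ in probability as $r\to0$.

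The approximating subspace and its dimension may depend on both the point and the scale.

Flatness can be detected by denoising. For a signal-to-noise ratio (SNR) $\tau\ge0$, let
$$Z_\tau=\sqrt\tau X+N,\qquad I(\tau)=I(X;Z_\tau),\qquad A_\tau=\operatorname{Cov}(X\mid Z_\tau),\qquad M(\tau)=\mathrm E\operatorname{tr}A_\tau .$$
We use two standard identities, valid for every source [13]–[15]:
$$I(\tau)=\frac12\int_0^\tau M(u)\,\mathrm du,\qquad \mathrm EA_\tau=\operatorname{Cov}(X)-\int_0^\tau\mathrm E[A_u^2]\,\mathrm du.\tag{3}$$
Their conditional versions follow by applying them to conditional distributions of $X$.

The matrix $\Sigma_\tau=\tau A_\tau$ is the Jacobian of the optimal denoiser of $X+N/\sqrt\tau$. Set
$$n(\tau)=\mathrm E\operatorname{tr}\Sigma_\tau,\qquad \eta(\tau)=\mathrm E\operatorname{tr}\big|\Sigma_\tau-\Sigma_\tau^2\big|.$$
The number $n(\tau)$ is an effective dimension at scale $\tau^{-1/2}$. Its limit, if it exists, is the MMSE dimension of [21]. The number $\eta(\tau)$ measures how far $\Sigma_\tau$ is from an orthogonal projection.

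Since $\Sigma_\tau=\operatorname{Cov}(N\mid Z_\tau)$, all moments of $\Sigma_\tau$ are bounded in terms of $d$. In particular $n(\tau)\le d$. By (3),
$$\tau n'(\tau)=\mathrm E\operatorname{tr}(\Sigma_\tau-\Sigma_\tau^2),\qquad\text{so that}\qquad|\tau n'(\tau)|\le\eta(\tau)\quad\text{for a.e. }\tau.\tag{4}$$

The link between the two notions is the following.

**Lemma 1.** Let $r_j\to0$. Then $\eta(r_j^{-2})\to0$ if and only if $\operatorname{dist}(\mu^{X,r_j},\mathcal F)\to0$ in probability.

## III. Lower Bound on the Rate-Distortion Function

A *weight* is a Lipschitz function $w$ on an interval $[0,T]$, $0<T<\infty$, such that $w>0$ on $[0,T)$, $w(T)=0$, and $w'\ge-1$ a.e. Its *water level* is
$$\theta(\tau)=\frac{1+w'(\tau)}{2w(\tau)}\ge0 .$$
We define
$$\Phi(w)=\frac{w(0)V}{2}-\frac12\int_0^T w(\tau)\,\mathrm E\operatorname{tr}\big(A_\tau-\theta(\tau)\big)_+^2\,\mathrm d\tau.\tag{5}$$
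Only the eigenvalues of $A_\tau$ above the water level enter the integral.

**Theorem 1.** For every source $X$ and all $\gamma,D>0$,
$$F(\gamma)\ge F_{\mathrm W}(\gamma):=\sup_{w:\,w(0)=\gamma}\Phi(w)$$
and
$$R(D)\ge R_{\mathrm W}(D):=\frac12\sup_w\Big(w(0)(V-D)-\int_0^T w\,\mathrm E\operatorname{tr}(A_\tau-\theta)_+^2\,\mathrm d\tau\Big).$$
Moreover, with $p_\theta(\lambda)=\theta^2-(\theta-\lambda)_+^2$,
$$\Phi(w)=I(T)-\frac12\int_0^T w\,\mathrm E\operatorname{tr}p_\theta(A_\tau)\,\mathrm d\tau.\tag{6}$$

Every weight gives a valid bound. For fixed $T$, finding the best weight is a convex problem, because $w(\lambda-\theta)_+^2=(2\lambda w-1-w')_+^2/(4w)$ is convex in $(w,w')$.

The quantity $\Phi(w)$ is additive over independent components of $X$. It is unchanged when $X$ is embedded isometrically in a larger space. Apart from $V$, it depends only on the spectrum of the Jacobian of the optimal denoiser.

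A useful family of weights is
$$w_{\beta,T}(\tau)=\frac{(\tau+\beta)(T-\tau)}{T+\beta},\qquad \theta(\tau)=\frac1{\tau+\beta},\qquad \beta>0.\tag{7}$$
This family and the linear weights $w(\tau)=T-\tau$ already give the following.

**Corollary 1.**

i) If $X$ is Gaussian, with arbitrary covariance, then $R_{\mathrm W}(D)=R(D)$ for all $D>0$.

ii) If $h(X)$ is finite, then $R_{\mathrm W}(D)\ge h(X)-\frac d2\log(2\pi eD/d)$ for all $D>0$.

iii) For every source and all $D>0$, we have $R(D)-R_{\mathrm W}(D)\le\frac d2\log2$. If $D=M(\gamma)$, we also have $R(D)-R_{\mathrm W}(D)\le n(\gamma)/2$.

The first estimate in iii) corresponds to the half-bit bound of [12]. It results from replacing $\operatorname{tr}p_\theta(A_\tau)$ in (6) by $d\theta^2$, which discards the geometry of the source.

## IV. Tightness

The Gaussian test channel followed by denoising produces $Y=\mathrm E[X\mid Z_\gamma]$. This channel is also the basis of compression with diffusion models [22]. It gives the upper bound
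$$F(\gamma)\le U(\gamma):=I(\gamma)+\frac\gamma2M(\gamma).$$
As in classical high-resolution theory, the SNR is matched to the slope parameter, so that the noise variance $1/\gamma$ equals the water level. The next result shows that $\eta$ governs the loss of this channel.

**Theorem 2.** Let $X$ be a source, $\gamma>0$, and $K\ge2$. Set $b=\sup_{\gamma/2\le\tau\le\gamma}\mathrm E\operatorname{tr}\Sigma_\tau^3$. Then
$$\frac{\eta(\gamma)^2}{192\,b+16\,\eta(\gamma)}\ \le\ U(\gamma)-F(\gamma)\ \le\ U(\gamma)-F_{\mathrm W}(\gamma)\ \le\ \frac{n(\gamma)}K+2\int_{\gamma/K}^{K\gamma}\eta(\tau)\,\frac{\mathrm d\tau}\tau,\tag{8}$$
where the left side is read as zero if $\eta(\gamma)=0$.

Only SNRs within a factor $K$ of $\gamma$ enter the two outer terms. The estimate is therefore useful for data that resemble a manifold over a limited range of scales.

The powers of $\eta$ are sharp. Let $X$ be scalar Gaussian, so that $\Sigma_\gamma$ is a constant $\lambda\in(0,1)$. Then $U-F\sim\eta^2/4$ as $\lambda\to1$, and $U-F\sim\eta/2$ as $\lambda\to0$.

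Combining Theorem 2 with Lemma 1 gives the characterization.

**Theorem 3.** For every source $X$, the following are equivalent:

i) $X$ is asymptotically flat;

ii) $\eta(\gamma)\to0$ as $\gamma\to\infty$;

iii) $U(\gamma)-F(\gamma)\to0$ as $\gamma\to\infty$;

iv) $U(\gamma)-F_{\mathrm W}(\gamma)\to0$ as $\gamma\to\infty$.

If these conditions hold, then $R(D)-R_{\mathrm W}(D)\to0$ as $D\to0$.

The Gaussian test channel acts on each coordinate separately, which has an operational consequence. Suppose that $d$ encoders each observe one coordinate of the i.i.d. source sequence and report to a common decoder. Let $R_{\mathrm{sep}}(D)$ be the smallest sum rate that achieves total mean squared error $D$.

**Corollary 2.** If $X$ is asymptotically flat, then $R_{\mathrm{sep}}(D)-R(D)\to0$ as $D\to0$.

For sources with a joint density, the absence of a sum-rate loss at high resolution is due to Zamir and Berger [23]. Corollary 2 allows exact nonlinear relations among the coordinates.

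We finally return to the bound (2).

**Theorem 4.** Let $\mu$ be a subregular reference measure of dimension $m$ for the source $X$.

i) If $\limsup_{D\to0}\,(R(D)-R_{\mathrm L}(D))\le0$, then $m$ is an integer and $X$ is asymptotically flat.

ii) If $m$ is not an integer, then
$$\liminf_{D\to0}\,\big(R(D)-R_{\mathrm L}(D)\big)\ge\Delta(m,d)>0,$$
where $\Delta(m,d)$ does not depend on $X$, $\mu$, $c$, or $r_0$.

In particular, $R_{\mathrm W}$ is asymptotically tight whenever $R_{\mathrm L}$ is. We do not claim that $R_{\mathrm W}(D)\ge R_{\mathrm L}(D)$ at every $D$. The constant $\Delta(m,d)$ is obtained by compactness and is not explicit.

## V. Examples

We consider manifolds, fractal sets, and a class of sources for which (8) simplifies.

**Example 1** (Manifolds and their mixtures). Let $\mu_X=\sum_{k=0}^d\mu_k$, where $\mu_k$ is absolutely continuous with respect to $k$-dimensional Hausdorff measure on a countably $k$-rectifiable set.

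Each $\mu_k$ has an approximate tangent space at $\mu_k$-almost every point [24, Theorem 2.83]. The $\mu_k$ are mutually singular, so by the differentiation theorem the other components are negligible in small balls around $\mu_k$-almost every point. Hence $X$ is asymptotically flat, and Theorem 3 and Corollary 2 apply.

This covers the circle of [1], Grassmannians, and sparse vectors and low-rank matrices with a density on each stratum. No entropy needs to be finite. Atoms are allowed, although a source with an atom has no subregular reference measure of positive dimension.

Rectifiability is not necessary. There are singular measures on an interval for which adjacent intervals of equal length have mass ratio tending uniformly to one as the length tends to zero [25]. Their blow-ups at interior points converge to Lebesgue measure, so these sources are also asymptotically flat.

**Example 2** (Fractal sets). Let $\mu_X\ll\mu$, where $c'r^m\le\mu(\mathcal B(x,r))\le cr^m$ for all $x\in\operatorname{supp}\mu$ and all small $r$. Suppose that $m$ is not an integer, and put $C=2c/c'$. By the differentiation theorem, for each fixed $t>0$ we have, almost surely,
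$$C^{-1}t^m\le\mu^{X,r}(\mathcal B(0,t))\le Ct^m\quad\text{for all small }r.$$
A flat measure gives this ball mass $t^k$ with $k$ an integer, and gives its boundary no mass. For large $t$, no such value lies in the range above.

Lemma 1 therefore yields $\liminf_{\gamma\to\infty}\eta(\gamma)>0$. By Theorem 2, $U(\gamma)-F(\gamma)$ stays bounded away from zero for large $\gamma$.

For the uniform distribution on the middle third Cantor set, Theorem 4 shows in addition that no choice of reference measure and constant makes (2) asymptotically tight. By Corollary 1, $R_{\mathrm W}(D)$ is within half a bit of $R(D)$ at every distortion.

**Example 3** (Log-concave sources). If $X$ is log-concave, the Brascamp–Lieb inequality [26] gives $\Sigma_\tau\preceq\mathrm{Id}$. Then $\eta(\tau)=\tau n'(\tau)$ by (4), and
$$U(\gamma)-F_{\mathrm W}(\gamma)\le\frac{n(\gamma)}K+2\big(n(K\gamma)-n(\gamma/K)\big).$$
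Thus, in any ambient dimension, the two bounds nearly agree wherever the effective dimension is nearly constant over a sufficiently long range of scales.

## Appendix A: Proof of Lemma 1

We begin with a compactness statement that is also used in Appendix D.

Let $X_j$ be arbitrary sources in $\mathbb R^d$, let $r_j>0$, and put $Z^j=X_j/r_j+N$. Let $\nu_j$ be the random probability measure proportional to $e^{-\|x\|^2/2}$ times the blow-up of $\mu_{X_j}$ at the point $X_j$ and scale $r_j$. It is a function of $X_j$, hence independent of $N$. Set
$$\Lambda_j(v)=\log\int e^{\langle v,x\rangle}\,\mathrm d\nu_j(x).$$

Let $X_j'$ be a conditionally independent copy of $X_j$ given $Z^j$, and put $\xi_j=(X_j'-X_j)/r_j$. By Bayes' rule, the conditional law of $\xi_j$ given $(X_j,N)$ is
$$\pi_j(\mathrm dx)=e^{\langle N,x\rangle-\Lambda_j(N)}\nu_j(\mathrm dx).\tag{9}$$
Its mean is $\nabla\Lambda_j(N)=(\mathrm E[X_j\mid Z^j]-X_j)/r_j$, and its covariance is $\nabla^2\Lambda_j(N)$. Therefore
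$$\nabla^2\Lambda_j(N)=r_j^{-2}\operatorname{Cov}(X_j\mid Z^j),\qquad \mathrm E\|\nabla\Lambda_j(N)\|^2=\mathrm E\operatorname{tr}\nabla^2\Lambda_j(N).\tag{10}$$

**Lemma 2.** All moments of $\nabla\Lambda_j(N)$ and $\nabla^2\Lambda_j(N)$ are bounded in $j$. Along a subsequence, the $\nu_j$ can be realized on one probability space so that, almost surely, they converge weakly to a probability measure $\nu$. Moreover, $\Lambda_j$ converges locally uniformly, with all derivatives, to the log-Laplace transform $\Lambda$ of $\nu$.

*Proof.* We have $\xi_j=N-N_j'$, where $N_j'=Z^j-X_j'/r_j$ is standard Gaussian. By Cauchy–Schwarz,
$$\mathrm E\int e^{t\|x\|}\,\mathrm d\pi_j\le\mathrm Ee^{2t\|N\|}\quad\text{for all }t>0.$$
This proves the moment bounds. Inverting (9) and using Jensen's inequality gives
$$\int e^{t\|x\|}\,\mathrm d\nu_j=\frac{\int e^{t\|x\|-\langle N,x\rangle}\,\mathrm d\pi_j}{\int e^{-\langle N,x\rangle}\,\mathrm d\pi_j}\le\Big(\int e^{(t+\|N\|)\|x\|}\,\mathrm d\pi_j\Big)^2 .$$
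For each $t$, the left side is thus a tight sequence of random variables.

Apply the theorems of Prokhorov and Skorokhod to $\nu_j$ together with these variables for $t\in\mathbb N$. We obtain almost sure weak convergence, with bounded exponential moments of each order. This implies the convergence of $\Lambda_j$ and its derivatives. ∎

*Proof of Lemma 1.* Take $X_j=X$. It suffices to prove each implication along a further subsequence of any given subsequence, so we may use Lemma 2.

Suppose that $\eta(r_j^{-2})\to0$. By (10) and Fatou's lemma, $\nabla^2\Lambda(N)$ is almost surely an orthogonal projection. The vector $N$ is independent of $\Lambda$ and has a positive density. By continuity, almost surely $\nabla^2\Lambda(v)$ is a projection for every $v$.

Its trace is continuous and integer-valued, hence constant. The entries of $\nabla^2\Lambda$ are therefore bounded harmonic functions, and they are constant by Liouville's theorem. Thus $\nu$ is Gaussian, with a random mean $a$ and a random projection $P$ as covariance.

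Passing to the limit in (10), by uniform integrability, gives
$$\mathrm E\operatorname{tr}P=\mathrm E\|a+PN\|^2=\mathrm E\|a\|^2+\mathrm E\operatorname{tr}P.$$
Hence $a=0$, and $e^{\|x\|^2/2}\nu$ is a multiple of Lebesgue measure on the range of $P$. The blow-ups are the measures $e^{\|x\|^2/2}\nu_j$, normalized on the unit ball. They therefore converge to a flat measure.

Conversely, suppose that the blow-ups approach the compact set $\mathcal F$ in probability. We may then arrange that they converge almost surely to a flat measure, jointly with the $\nu_j$. The probability measure $\nu$ is proportional to $e^{-\|x\|^2/2}$ times this flat measure, so $\nabla^2\Lambda$ is a constant projection. Equation (10) and uniform integrability give $\eta(r_j^{-2})\to0$. ∎

## Appendix B: Proofs of Theorem 1 and Corollary 1

*Proof of Theorem 1.* Fix a weight $w$ and a reproduction $Y$. Let
$$B_\tau=\operatorname{Cov}(X\mid Y,Z_\tau),\qquad e(\tau)=\mathrm E\operatorname{tr}B_\tau .$$
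Since $Y-X-Z_T$ is a Markov chain, the chain rule, data processing, and (3) give
$$I(T)=I(Y;Z_T)+I(X;Z_T\mid Y)\le I(X;Y)+\frac12\int_0^Te(\tau)\,\mathrm d\tau.\tag{11}$$

By (3), $e$ is absolutely continuous with $e'=-\mathrm E\operatorname{tr}B_\tau^2$. Integrating $(we)'$ over $[0,T]$ and using $1+w'=2w\theta$, we obtain
$$\int_0^Te\,\mathrm d\tau=w(0)e(0)+\int_0^Tw\,\mathrm E\operatorname{tr}\big(2\theta B_\tau-B_\tau^2\big)\,\mathrm d\tau.\tag{12}$$

Next, note that
$$p_\theta(\lambda)=2\theta\lambda-\lambda^2+(\lambda-\theta)_+^2.\tag{13}$$
For constant $Y$ we have $B_\tau=A_\tau$ and $e=M$. In that case (3), (12), and (13) prove (6).

For general $Y$, the law of total covariance gives $\mathrm E[B_\tau\mid Z_\tau]\preceq A_\tau$. The function $p_\theta$ is concave and nondecreasing, so $\operatorname{tr}p_\theta(\cdot)$ is concave and monotone on symmetric matrices. By (13) and Jensen's inequality,
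$$\mathrm E\operatorname{tr}(2\theta B_\tau-B_\tau^2)\le\mathrm E\operatorname{tr}p_\theta(B_\tau)\le\mathrm E\operatorname{tr}p_\theta\big(\mathrm E[B_\tau\mid Z_\tau]\big)\le\mathrm E\operatorname{tr}p_\theta(A_\tau).$$

Insert this in (12) and then in (11). Since $e(0)\le\mathrm E\|X-Y\|^2$, formula (6) yields
$$I(X;Y)+\frac{w(0)}2\,\mathrm E\|X-Y\|^2\ge\Phi(w).$$
Both bounds follow. ∎

*Proof of Corollary 1.* For the weight (7),
$$w\theta^2=\kappa(\tau):=\frac1{\tau+\beta}-\frac1{T+\beta},\qquad\int_0^T\kappa\,\mathrm d\tau=\log\Big(1+\frac T\beta\Big)-\frac T{T+\beta}.\tag{14}$$

i) Let $\sigma_i^2$ be the eigenvalues of $\operatorname{Cov}(X)$. For $D\le V$, choose $\beta$ with $D=\sum_i\min(\sigma_i^2,1/\beta)$. Then $\Phi(w_{\beta,T})$ is a sum over eigendirections, and the posterior variance in direction $i$ is $\sigma_i^2/(1+\tau\sigma_i^2)$.

If $\beta\sigma_i^2\ge1$, this variance is at least $\theta(\tau)$ for all $\tau$. By (6) and (14), the contribution of direction $i$ tends to $\frac12(\log(\beta\sigma_i^2)+1)$ as $T\to\infty$. Otherwise the variance is below $\theta(\tau)$ for all $\tau$, and by (5) the contribution tends to $\beta\sigma_i^2/2$. Subtracting $\beta D/2$ gives
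$$R_{\mathrm W}(D)\ge\frac12\sum_i\big(\log(\beta\sigma_i^2)\big)_+=R(D).$$
For $D>V$, the weights $w=T-\tau$ with $T\to0$ give $R_{\mathrm W}(D)\ge0=R(D)$.

ii) Use $p_\theta\le\theta^2$ in (6), with the weight (7) and $\beta=d/D$. By (14),
$$R_{\mathrm W}(D)\ge I(T)-\frac d2\log\Big(1+\frac{TD}d\Big).\tag{15}$$
Now $I(T)\ge h(X)+\frac d2\log\frac T{2\pi e}$, and we let $T\to\infty$.

iii) Since $M(T)\le d/T$, we have $R(D)\le I(d/D)$. The first claim is then (15) with $T=d/D$. For the second, the weight $w=\gamma-\tau$ has $\theta=0$ and $\Phi(w)=I(\gamma)\ge R(M(\gamma))$. ∎

## Appendix C: Proofs of Theorems 2 and 3 and Corollary 2

*Proof of Theorem 2.* Replacing $X$ by $\sqrt\gamma X$, we may assume $\gamma=1$. The middle inequality in (8) is Theorem 1.

*Upper bound.* Let $\beta=1-K^{-1}-K^{-2}>0$. Then
$$K^{-1}+\beta=1-K^{-2},\qquad K+\beta=(K+1)(1-K^{-2}).$$
Define $w=1-\tau$ on $[0,1/K]$ and $w=w_{\beta,K}$ on $[1/K,K]$. The two pieces agree at $1/K$, so $w$ is a weight with $w(0)=1$. On the first piece $\theta=0$, and the integrand in (6) vanishes.

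On the second piece, let $\kappa$ be as in (14) with $T=K$, and put $\rho=(\tau+\beta)/\tau$. For an eigenvalue $\lambda$ of $\Sigma_\tau$,
$$w\,p_\theta(\lambda/\tau)=\kappa\big(1-(1-\rho\lambda)_+^2\big)\le\kappa\min(1,2\rho\lambda)\le\kappa\big(\lambda+2\rho\lambda|1-\lambda|\big).$$
The last step is clear for $\lambda\ge1$. For $\lambda<1$, it bounds the minimum by the convex combination $\lambda\cdot1+(1-\lambda)\cdot2\rho\lambda$.

Write $H=\int_{1/K}^K\eta(\tau)\,\mathrm d\tau/\tau$. Since $\kappa\rho\le1/\tau$, equations (3) and (6) give
$$2\big(U(1)-\Phi(w)\big)\le n(1)+\int_{1/K}^1\kappa\,n\,\mathrm d\tau-\int_1^K\Big(\frac1\tau-\kappa\Big)n\,\mathrm d\tau+2H.\tag{16}$$
Direct integration shows
$$\int_{1/K}^K\kappa\,\mathrm d\tau=\log(K+1)-\frac K{K+1},\qquad\int_{1/K}^1\kappa\,\mathrm d\tau\le\frac{1-K^{-1}}{1-K^{-2}}\le1.$$
It follows that the nonnegative function $1/\tau-\kappa$ has integral at most $2$ over $[1,K]$.

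By (4), $|n(\tau)-n(1)|$ is at most the integral of $\eta(u)/u$ between $1$ and $\tau$. Replacing $n(\tau)$ by $n(1)$ in (16) therefore changes the right side by at most $2H$. After this replacement, the coefficient of $n(1)$ is
$$\log\Big(1+\frac1K\Big)+\frac1{K+1}\le\frac2K.$$
Hence $2(U(1)-\Phi(w))\le2n(1)/K+4H$, as required.

*Lower bound.* Write $L=U(1)-F(1)$, $A=A_1$, $\eta=\eta(1)$, and $\eta_+=\mathrm E\operatorname{tr}(A^2-A)_+$. Fix $0<h\le1/2$. We compare the Gaussian test channel with two competitors.

The first makes an additional measurement in the directions of large posterior variance. Let $P$ be the spectral projection of $A$ onto its eigenvalues above $1$, and let $\hat X=\mathrm E[X\mid Z_1]$. With a fresh standard Gaussian vector $N'$, set
$$Z'=\sqrt{2h}\,P(X-\hat X)+N',\qquad Y=\hat X+\sqrt{2h}\,APZ'.$$
The maximum entropy bound gives $I(X;Z'\mid Z_1)\le h\,\mathrm E\operatorname{tr}(AP)$, and $I(X;Y)\le I(1)+I(X;Z'\mid Z_1)$. Also,
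$$\mathrm E\|X-Y\|^2=M(1)-2h\,\mathrm E\operatorname{tr}(A^2P)+4h^2\,\mathrm E\operatorname{tr}(A^3P).$$
Therefore
$$L\ge h\eta_+-2bh^2.\tag{17}$$

The second competitor is $Y=\mathrm E[X\mid Z_{1-h}]$. With $q(\tau)=\mathrm E\operatorname{tr}A_\tau^2$, the identities (3) give
$$L\ge\frac12\int_{1-h}^1\big(M(\tau)-q(\tau)\big)\,\mathrm d\tau.$$
To compare $q(\tau)$ with $q(1)$, realize the observations as $\sqrt\tau Z_\tau=\tau X+W_\tau$, where $W$ is a Brownian motion independent of $X$. Then $Z_u$ is sufficient for $X$ given the observations up to time $u$. Applying (3) conditionally on $Z_\tau$ gives
$$\mathrm E[A_1\mid Z_\tau]-A_\tau=-\int_\tau^1\mathrm E[A_u^2\mid Z_\tau]\,\mathrm du.$$
For $\tau,u\in[1/2,1]$, Hölder's inequality yields $\mathrm E\operatorname{tr}(A_\tau A_u^2)\le8b$. Since
$$\operatorname{tr}A_1^2\ge\operatorname{tr}A_\tau^2+2\operatorname{tr}\big(A_\tau(A_1-A_\tau)\big),$$
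we obtain $q(\tau)\le q(1)+16b(1-\tau)$. Moreover, $M(\tau)\ge M(1)$ and $M(1)-q(1)=\eta-2\eta_+$. Thus
$$L\ge\frac h2(\eta-2\eta_+)-4bh^2.\tag{18}$$

Adding (17) and (18) gives $2L\ge h\eta/2-6bh^2$. If $\eta>0$, take $h=\eta/(24b+2\eta)$. Then $L\ge h\eta/8$, which is the left inequality in (8). ∎

*Proof of Theorem 3.* Lemma 1 gives the equivalence of i) and ii). If ii) holds, the upper bound in (8) shows that $\limsup_{\gamma\to\infty}(U-F_{\mathrm W})\le d/K$ for every $K\ge2$, which is iv). Theorem 1 shows that iv) implies iii). The lower bound in (8), with $b\le\mathrm E\|N\|^6$, shows that iii) implies ii).

For the last claim, fix $\gamma_0>0$. Since $F$ is nondecreasing, (1) gives
$$R(D)\le\sup_{\gamma\ge\gamma_0}\Big(F(\gamma)-\frac{\gamma D}2\Big)+\frac{\gamma_0D}2\le R_{\mathrm W}(D)+\sup_{\gamma\ge\gamma_0}\big(F(\gamma)-F_{\mathrm W}(\gamma)\big)+\frac{\gamma_0D}2.\tag{19}$$
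Let $D\to0$ and then $\gamma_0\to\infty$. ∎

*Proof of Corollary 2.* We use the Berger–Tung theorem [27], in its form for continuous alphabets (cf. [23]). If the coordinates of $X$ pass through independent channels with joint output $Z$, then sum rate $I(X;Z)$ is achievable with distortion $\mathrm E\|X-\mathrm E[X\mid Z]\|^2$.

Taking $Z=Z_\gamma$ shows that the Lagrangian $F_{\mathrm{sep}}(\gamma)=\inf_D(R_{\mathrm{sep}}(D)+\gamma D/2)$ is at most $U(\gamma)$. It is at least $F(\gamma)$, because $R_{\mathrm{sep}}\ge R$. Theorem 3 now gives $F_{\mathrm{sep}}-F\to0$.

By time sharing, $R_{\mathrm{sep}}$ is convex. The argument in (19), applied to the pair $(F_{\mathrm{sep}},F)$, completes the proof. ∎

## Appendix D: Proof of Theorem 4

The following rigidity statement is a variant of the moment arguments for uniform measures in [19], [20].

**Lemma 3.** Let $m>0$, and let $\sigma$ be a Radon measure on $\mathbb R^d$ with $0\in\operatorname{supp}\sigma$. Suppose that $\sigma(\mathcal B(y,t))\le t^m$ for all $y\in\mathbb R^d$ and $t>0$, with equality for $y\in\operatorname{supp}\sigma$. Then $m$ is an integer and $\sigma$ is flat.

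*Proof.* The measures $\sigma_r=r^{-m}\sigma(r\,\cdot)$ satisfy the same hypotheses. Put
$$g_r(y)=\int e^{-\|x-y\|^2/2}\,\mathrm d\sigma_r(x).$$
Integration over the radius shows that $g_r$ attains its maximum at every point of $\operatorname{supp}\sigma_r$. The maximal value $c_m$ depends only on $m$. The growth bound also shows that the third derivatives of $g_r$ are bounded uniformly in $r$.

We have $\nabla^2g_r(0)=c_m(S_r-\mathrm{Id})$, where
$$S_r=\frac1{c_m}\int xx^{\mathsf T}e^{-\|x\|^2/2}\,\mathrm d\sigma_r(x)\succeq0,\qquad\operatorname{tr}S_r=m.$$
For $x\in\operatorname{supp}\sigma$, the gradient of $g_r$ vanishes at $0$ and at $x/r$. Hence $(S_r-\mathrm{Id})x=O(1/r)$ as $r\to\infty$. Any limit point of $S_r$ is therefore the identity on the span $\mathcal V$ of $\operatorname{supp}\sigma$, and so $k=\dim\mathcal V\le m$.

For $t\ge1$, the set $\mathcal V\cap\mathcal B(0,t)$ has mass $t^m$ and is covered by $O(t^k)$ unit balls. Thus $k=m$. The growth bound now implies that $\sigma$ is dominated by the flat measure on $\mathcal V$. The two measures give the same mass to every ball centered at $0$, so they coincide. ∎

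*Proof of Theorem 4.* Replacing $\mu$ by $\mu/c$ leaves (2) unchanged, so we assume $c=1$. Put
$$\Theta(y,r)=\frac{\mu(\mathcal B(y,r))}{r^m},\qquad f=\frac{\mathrm d\mu_X}{\mathrm d\mu}.$$

*Step 1: a small gap forces density one.* Consider a sequence of sources $X_j$, reference measures $\mu_j$, and distortions $D_j$ with $R(D_j)-R_{\mathrm L}(D_j)\le o(1)$. We drop the index and set $s=m/(2D)$. Assume that $D$ is so small that $sr_0^2\to\infty$ and, when $r_0$ is finite, $\mu(\mathbb R^d)s^{m/2}e^{-sr_0^2}\to0$. Define
$$G(y)=\frac{s^{m/2}}{\Gamma(m/2+1)}\int e^{-s\|x-y\|^2}\,\mathrm d\mu(x)=\int_0^\infty\Theta\big(y,\sqrt{u/s}\big)\frac{u^{m/2}e^{-u}}{\Gamma(m/2+1)}\,\mathrm du.$$
The range $u\ge sr_0^2$ contributes $o(1)$ uniformly in $y$. On the remaining range $\Theta\le1$. Thus $G\le1+o(1)$.

Choose $Y$ with $\mathrm E\|X-Y\|^2\le D$ and $I(X;Y)\le R(D)+o(1)$. Compare the conditional law of $X$ given $Y$ with the probability measure proportional to $e^{-s\|x-Y\|^2}\mu(\mathrm dx)$. Nonnegativity of relative entropy gives
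$$I(X;Y)\ge R_{\mathrm L}(D)-\mathrm E\log G(Y).$$
Hence $G(Y)\to1$ in probability.

Since $r^m\Theta(y,r)$ is nondecreasing in $r$, a deficit in $\Theta$ at one radius persists at slightly smaller radii. It follows that $\Theta(Y,t\sqrt D)\to1$ in probability for each fixed $t>0$.

For $t>1$, Markov's inequality shows that, with probability at least $1-1/t$,
$$\mathcal B\big(Y,(t-\sqrt t)\sqrt D\big)\subseteq\mathcal B\big(X,t\sqrt D\big).$$
Consequently, for every $\varepsilon>0$,
$$\lim_{t\to\infty}\limsup_{j\to\infty}\ \mathrm P\big[\Theta_j(X_j,t\sqrt{D_j})<1-\varepsilon\big]=0.\tag{20}$$

*Step 2: choice of scales.* We produce scales $r_j$ with $r_{0,j}/r_j\to\infty$ such that, for every rational $t>0$,
$$\Theta_j(X_j,tr_j)\to1,\qquad r_j^{-m}\int_{\mathcal B(X_j,tr_j)}\Big|\frac{f_j}{f_j(X_j)}-1\Big|\,\mathrm d\mu_j\to0\tag{21}$$
in probability.

Under the hypothesis of i), the source is fixed and (20) holds for every sequence $D_j\to0$. Hence $\Theta(X,r)\to1$ in probability as $r\to0$. Together with the differentiation theorem for Radon measures, this gives (21) for every sequence $r_j\to0$.

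Suppose instead that ii) fails for some noninteger $m$. Then there are pairs $(X_j,\mu_j)$ whose lower limit in ii) is less than $1/j$. By the differentiation theorem, choose $\bar r_j<r_{0,j}$ such that, with probability at least $1-1/j$,
$$r^{-m}\int_{\mathcal B(X_j,r)}\Big|\frac{f_j}{f_j(X_j)}-1\Big|\,\mathrm d\mu_j\le\frac1j\quad\text{for all }r\le\bar r_j.$$
Next choose $D_j$ small enough for Step 1, with gap less than $1/j$ and with $j^2\sqrt{D_j}\le\bar r_j$. By (20) and a diagonal argument, (21) holds for $r_j=t_j\sqrt{D_j}$, provided that $t_j\le j$ tends to infinity slowly enough.

*Step 3: blow-up.* Let $\sigma_j=r_j^{-m}\mu_j(X_j+r_j\,\cdot)$, and take $\nu_j$, $X_j'$, and $\xi_j$ from Appendix A. By subregularity, the $\sigma_j$ are locally uniformly bounded. Along a subsequence, we may therefore arrange that $(\sigma_j,\nu_j)\to(\sigma,\nu)$ almost surely, with the convergence of Lemma 2.

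Subregularity and (21) imply that, almost surely,
$$\sigma(\mathcal B(y,t))\le t^m\quad\text{and}\quad\sigma(\mathcal B(0,t))=t^m\qquad\text{for all }y\in\mathbb R^d,\ t>0.$$
By the second part of (21), $\nu$ is proportional to $e^{-\|x\|^2/2}\sigma$.

The vector $X_j'$ has the same distribution as $X_j$. Hence (21) also gives, for rational $t>0$,
$$\sigma_j(\mathcal B(\xi_j,t))=t^m\,\Theta_j(X_j',tr_j)\to t^m\quad\text{in probability}.$$
By (9), $(\sigma_j,\xi_j)$ converges in distribution to a pair $(\sigma,\xi)$. Given $(\sigma,N)$, the law of $\xi$ is proportional to $e^{\langle N,x\rangle-\|x\|^2/2}\sigma(\mathrm dx)$, and so is equivalent to $\sigma$.

The mass of a closed ball is jointly upper semicontinuous in the measure and the center. Thus, almost surely, for $\sigma$-almost every $x$ and all rational $t>0$, the closed ball of radius $t$ around $x$ has mass at least $t^m$. By approximation of centers and radii, and by the upper bound above,
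$$\sigma(\mathcal B(x,t))=t^m\quad\text{for all }x\in\operatorname{supp}\sigma\text{ and }t>0.$$

Lemma 3 now shows that $m$ is an integer and that $\sigma$ is flat. In case ii), this is a contradiction. In case i), (21) shows that $\mu^{X,r_j}$ converges in distribution to $\sigma$ along the subsequence. Since the sequence $r_j\to0$ was arbitrary, $X$ is asymptotically flat. ∎

## References

[1] E. Riegler, G. Koliander, and H. Bölcskei, "Rate-distortion theory for general sets and measures," in *Proc. IEEE ISIT*, 2018, arXiv:1804.08980.

[2] E. Riegler, G. Koliander, and H. Bölcskei, "Lossy compression of general random variables," *Inf. Inference*, vol. 12, 2023, arXiv:2111.12312.

[3] T. Berger, *Rate Distortion Theory*. Prentice-Hall, 1971.

[4] T. Linder and R. Zamir, "On the asymptotic tightness of the Shannon lower bound," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[5] T. Koch, "The Shannon lower bound is asymptotically tight," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

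[6] T. Kawabata and A. Dembo, "The rate-distortion dimension of sets and measures," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[7] A. Dytso and M. Cardone, "Uniform distribution on $(n-1)$-sphere: Rate-distortion under squared error distortion," arXiv:2401.04248, 2024.

[8] G. Koliander, G. Pichler, E. Riegler, and F. Hlawatsch, "Entropy and source coding for integer-dimensional singular random variables," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[9] V. Kostina, "Data compression with low distortion and finite blocklength," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[10] A. D. Aydın, "Asymptotics of the quantization problem on metric measure spaces," arXiv:2503.18779, 2025.

[11] R. Zamir and M. Feder, "On universal quantization by randomized uniform/lattice quantizers," *IEEE Trans. Inf. Theory*, vol. 38, 1992.

[12] R. Zamir, "The rate loss in the Wyner–Ziv problem," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

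[13] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[14] M. Payaró and D. P. Palomar, "Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[15] D. Guo, Y. Wu, S. Shamai, and S. Verdú, "Estimation in Gaussian noise: Properties of the minimum mean-square error," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[16] R. Eldan, "Thin shell implies spectral gap up to polylog via a stochastic localization scheme," *Geom. Funct. Anal.*, vol. 23, 2013.

[17] Y. Chen and R. Eldan, "Localization schemes: A framework for proving mixing bounds for Markov chains," in *Proc. IEEE FOCS*, 2022.

[18] A. El Alaoui and A. Montanari, "An information-theoretic view of stochastic localization," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

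[19] D. Preiss, "Geometry of measures in $\mathbb R^n$: Distribution, rectifiability, and densities," *Ann. of Math.*, vol. 125, 1987.

[20] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*. Cambridge Univ. Press, 1995.

[21] Y. Wu and S. Verdú, "MMSE dimension," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[22] L. Theis, T. Salimans, M. D. Hoffman, and F. Mentzer, "Lossy compression with Gaussian diffusion," arXiv:2206.08889, 2022.

[23] R. Zamir and T. Berger, "Multiterminal source coding with high resolution," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[24] L. Ambrosio, N. Fusco, and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*. Oxford Univ. Press, 2000.

[25] L. Carleson, "On mappings, conformal at the boundary," *J. Anal. Math.*, vol. 19, 1967.

[26] H. J. Brascamp and E. H. Lieb, "On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation," *J. Funct. Anal.*, vol. 22, 1976.

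[27] T. Berger, "Multiterminal source coding," in *The Information Theory Approach to Communications*, G. Longo, Ed. Springer, 1978.
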